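\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\un}{{\rm un}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\ot}{{\rm ot}}
\newcommand{\bal}{{\rm bal}}
\newcommand{\ee}{{\rm e}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}

\title{A uniform Tur\'an bound for unavoidable\\ chromatic patterns, and omnitonal numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\un(n,t)$ be the largest size of the smaller color class in a $2$-coloring of $E(K_n)$ having no $K_{2t}$ in which one color forms a $K_t$ or a $K_{t,t}$. Caro, Hansberg and Montejano proved that $\un(n,t)$ is subquadratic, and Gir\~ao and Narayanan proved that $\un(n,t)\le C(t)n^{2-1/t}$. We show that, for every $\eta>0$, there is a constant $D$, independent of $t$, such that
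\[\un(n,t)\le \tfrac{1+\eta}{2}\,(t-2)^{1/t}\,n^{2-1/t}\qquad\mbox{for all $t\ge3$ and $n\ge D^t$}.\]
Hence $C(t)$ can be replaced by an absolute constant, and the bound $(16/\epsilon)^{2t+1}$ of Fox and Sudakov for the corresponding Ramsey problem can be replaced by $(C/\epsilon)^t$. We also prove that every omnitonal graph $G$ satisfies $\ot(n,G)=\ex(n,G)+\mathcal{O}(n)$, and we improve the lower bounds on $\un(n,t)$.
\end{abstract}

\section{Introduction and problem setting}

This paper concerns the number of edges of each color that is needed to force a non-monochromatic pattern in a $2$-colored complete graph. Bollob\'as conjectured, and Cutler and Mont\'agh \cite{CuMo} proved, that if each color occupies a positive fraction of a large complete graph, then there is a $K_{2t}$ in which one color forms either a clique of order $t$ or two disjoint cliques of order $t$. Fox and Sudakov \cite{FoSu} showed that $(16/\epsilon)^{2t+1}$ vertices suffice when the fraction is $\epsilon$.

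Caro, Hansberg and Montejano \cite{CHM} turned this into a Tur\'an problem. They proved that $\mathcal{O}(n^{2-1/m})$ edges of each color are enough, where $m=m(t)$ is a Ramsey number, and they used this to characterize balanceable and omnitonal graphs. Gir\~ao and Narayanan \cite{GiNa} lowered the bound to $C(t)n^{2-1/t}$. Further proofs and extensions of this bound are given in \cite{BHMM,CHM2}. All of them apply dependent random choice to sets of Ramsey size, and the resulting constant $C(t)$ grows at least exponentially with $t$. To our knowledge, the bounds of \cite{FoSu} and \cite{GiNa} are the best ones available. We prove one theorem that strengthens both.

\subsection{Notation}

We write $n(G)$ and $e(G)$ for the order and the size of a graph $G$, $G[W]$ for the subgraph induced by $W$, and $e(X,Y)$ for the number of edges between $X$ and $Y$. The Tur\'an number of $G$ is $\ex(n,G)$. A $2$-coloring is written $E(K_n)=E(R)\cup E(B)$, where $R$ is the red graph and $B$ is the blue graph, both on the vertex set $V$.

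If $X$ is a set or a tuple of vertices, $N(X)$ is the set of vertices joined in \emph{red} to every vertex of $X$. We denote by $\B_k$ the set of ordered $k$-tuples of distinct vertices that span a \emph{blue} clique. For $U\subseteq V$, we put $b_k(U)=|\B_k\cap U^k|$. The concatenation of two tuples $X$ and $Y$ is $XY$.

\subsection{Problem setting}

\noindent
{\bf Unavoidable patterns}\\
As in \cite{CHM}, a $2$-colored $K_{2t}$ is of \emph{type $A$} if the edges of one color form a $K_t$, and of \emph{type $B$} if the edges of one color form a $K_{t,t}$.

\begin{defi}
A $2$-coloring of $E(K_n)$ is \emph{$t$-free} if it contains no $K_{2t}$ of type $A$ or type $B$. We denote by $\un(n,t)$ the maximum of $\min\{e(R),e(B)\}$ over all $t$-free colorings of $E(K_n)$.
\end{defi}

Since $\un(n,2)=\Theta(n)$ \cite{GiNa}, we only consider $t\ge3$.\\

\noindent
{\bf Balanceable and omnitonal graphs}\\
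The following notions were introduced in \cite{CHM}. An \emph{$(r,b)$-colored copy} of $G$ is a copy with $r$ red edges and $b$ blue edges.

\begin{defi}
A graph $G$ is \emph{omnitonal} if, for every large $n$, there is an integer $h<\lfloor\frac12\binom n2\rfloor$ such that each coloring with $\min\{e(R),e(B)\}>h$ contains an $(r,e(G)-r)$-colored copy of $G$ for all $0\le r\le e(G)$. The least such $h$ is $\ot(n,G)$.

For a fixed $r$ with $0<r\le e(G)/2$, \emph{$r$-tonal} graphs and the number $\bal_r(n,G)$ are defined in the same way, asking only for one copy that is $(r,e(G)-r)$-colored or $(e(G)-r,r)$-colored. When $r=\lfloor e(G)/2\rfloor$, one says \emph{balanceable} and writes $\bal(n,G)$.
\end{defi}

\subsection{Results}

Section \ref{sec:st} contains the main result, Theorem \ref{thm:main}. It states that
\begin{equation}\label{eq:intro}
\un(n,t)\le \frac{1+\eta}{2}\,(t-2)^{1/t}\,n^{2-1/t}
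\end{equation}
as soon as $n^{1/t}$ exceeds a constant depending only on $\eta$. The coefficient $\frac12(t-2)^{1/t}$ equals $\frac12$ for $t=3$ and tends to $\frac12$ as $t$ grows. It is slightly smaller than the coefficient $\frac12(t-1)^{1/t}$ in the K\H{o}v\'ari--S\'os--Tur\'an bound \cite{KST} for a single, not necessarily induced, $K_{t,t}$. Because the theorem is uniform in $t$, it also lowers the exponent in the Fox--Sudakov bound from $2t+1$ to $t$ (Corollary \ref{cor:ramsey}).

We do not improve the exponent $2-1/t$. As observed in \cite{GiNa}, this is impossible if $\ex(n,K_{t,t})=\Omega(n^{2-1/t})$, which is known for $t=3$ and conjectured for $t\ge4$. In Section \ref{sec:low} we show that there is little room in the coefficient either. Lowering it by more than a factor $1+\mathcal{O}(\frac{\log t}{t})$ would improve F\"uredi's bound \cite{Fur}
\begin{equation}\label{eq:fur}
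\ex(n,K_{t,t})\le\left(\tfrac12+o(1)\right)n^{2-1/t}.
\end{equation}
For $t=3$, we construct colorings that come within a factor $3^{1/3}+o(1)$ of (\ref{eq:intro}) for all large $n$, and within a factor $2^{1/3}+o(1)$ for infinitely many $n$ (Theorem \ref{thm:three}).

Section \ref{sec:omni} deals with omnitonal graphs. The general bound of \cite{CHM} is $\ot(n,G)=\mathcal{O}(n^{2-1/m(G)})$, and \cite{GiNa} allows one to take $m(G)=n(G)$. The value of $\ot(n,G)$ was known in special cases: it equals $\ex(n,G)$ for the class of bipartite amoebas \cite{CHM}, and it was computed for stars \cite{CHM} and for some small graphs \cite{CLZ}. Theorem \ref{thm:ot} shows that \emph{every} omnitonal graph satisfies
\[\ex(n,G)\le\ot(n,G)\le\ex(n,G)+\mathcal{O}(n).\]
This determines $\ot(n,G)$ asymptotically, in terms of the Tur\'an number, whenever $G$ has a cycle. Section \ref{sec:OP} lists some open problems.

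\section{Structural results}\label{sec:st}

\subsection{Colorings without unavoidable patterns}

We will use the following immediate consequence of the definition.

\begin{remark}\label{rem:free}
Let $T$ span a blue $K_t$ in a $t$-free coloring. Then $N(T)$ contains no monochromatic $K_t$, and no red $K_t$ is joined to $T$ entirely in blue.
\end{remark}

Our starting point is the theorem of Fox and Sudakov, which we apply to small subsets of the vertex set.

\begin{theorem}[{\cite[Theorem 1.1]{FoSu}}]\label{thm:FS}
If $n\ge(16/\epsilon)^{2t+1}$, then no $2$-coloring of $E(K_n)$ with at least $\epsilon\binom n2$ edges of each color is $t$-free.
\end{theorem}

\begin{lemma}\label{lem:sparse}
For every $\theta\in(0,\frac12]$ there is an integer $L=L(\theta)$ with the following property. Let $t\ge3$ and $n\ge L^t$, and consider a $t$-free coloring of $E(K_n)$ with $e(R)\le e(B)$. Then, for every $U\subseteq V$ with $|U|\ge L^t$,
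\begin{itemize}
\item[(i)] $U$ spans fewer than $\frac14\binom{|U|}{2}$ red edges;
\item[(ii)] $b_k(U)\ge \ee^{-\theta t^2}|U|^k$ for all $1\le k\le t$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\sigma=\theta/4$, $\delta=\sigma^2$, $L=2\lceil16/\delta\rceil^3$ and $M=(L/2)^t$. Then $M\ge(16/\delta)^{2t+1}$. By Theorem \ref{thm:FS}, the proportion of red edges in a set of $M$ vertices is either less than $\delta$ or more than $1-\delta$. Exchanging one vertex of the set changes this proportion by at most $2/M<1-2\delta$. Hence the same alternative holds for all $M$-sets, and it is the first one because $e(R)\le e(B)$. By averaging, every set $U$ with $|U|\ge M$ spans fewer than $\delta\binom{|U|}2$ red edges. This gives (i).

It follows that, if $|U|\ge M$, at most $\sigma|U|$ vertices of $U$ have more than $\sigma|U|$ red neighbors in $U$. Call the other vertices \emph{good} for $U$. Since $\sigma M\ge1$, a good vertex has at least $(1-2\sigma)|U|$ blue neighbors in $U$.

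Now let $|U|\ge L^t=2^tM$ and $U_0=U$. For $i=0,\dots,k-1$, choose a vertex that is good for $U_i$, and let $U_{i+1}$ be its blue neighborhood in $U_i$. At every step we have $|U_i|\ge(1-2\sigma)^i|U|\ge M$, so there are at least $(1-2\sigma)^{i+1}|U|$ choices. The chosen vertices form a member of $\B_k$. As $1-2\sigma\ge\ee^{-4\sigma}$, we obtain
\[b_k(U)\ge(1-2\sigma)^{k(k+1)/2}|U|^k\ge\ee^{-\theta t^2}|U|^k.\qedhere\]
\end{proof}

The next lemma is essentially the first step in the proof of Gir\~ao and Narayanan \cite[Section 3]{GiNa}. We include a short proof of the form that we need.

\begin{lemma}\label{lem:high}
For every $t\ge3$ there is a constant $c=c(t)$ such that the following holds for all large $n$. In every $t$-free coloring of $E(K_n)$ with $e(R)\le e(B)$, there is a set $H$ of at most $c$ vertices such that each $S\subseteq V\setminus H$ with $|S|\le t$ is joined entirely in blue to some blue $K_t$ disjoint from $S$. In particular, $R-H$ contains no $K_t$.
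\end{lemma}

\begin{proof}
Let $m=L(\frac12)^t$ and $c=4tm$. By Lemma \ref{lem:sparse}(i), there is no red $K_{m,m}$. Let $H$ be the set of vertices of red degree at least $n/(2t)$.

Suppose that $H$ has a subset $H'$ of size $c$. Then $\sum_{v\in V}|N(v)\cap H'|\ge2mn$. The vertices with fewer than $m$ red neighbors in $H'$ contribute at most $mn$ to this sum. Hence at least $mn/c$ vertices have $m$ or more red neighbors in $H'$. If $n\ge c2^c$, then $m$ of these vertices have the same red neighborhood in $H'$. This gives a red $K_{m,m}$, a contradiction. Thus $|H|<c$.

Let $S\subseteq V\setminus H$ with $|S|\le t$. At least $n/2-t\ge m$ vertices outside $S$ are joined to $S$ entirely in blue. By Lemma \ref{lem:sparse}(ii), they contain a blue $K_t$. The last assertion now follows from Remark \ref{rem:free}.
\end{proof}

\subsection{A uniform bound}

The common red neighborhood of a blue $K_t$ is only known to have size less than a diagonal Ramsey number, and this is too large for our purposes. We therefore fix most of the second blue clique in advance, so that only a far off-diagonal Ramsey number matters. Fixing part of one side is the idea behind F\"uredi's proof of (\ref{eq:fur}). Ramsey numbers were used to bound common neighborhoods in induced Tur\'an problems by Loh, Tait, Timmons and Zhou \cite{LTTZ}. The count of $u$-tuples below is a moment form of dependent random choice \cite{DRC}.

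For large $t$, Lemma \ref{lem:sparse}(ii) loses a factor $\ee^{\theta t^2}$. To absorb this loss, the next lemma allows us to add $s$ vertices at once and to compare $u$-th moments, with $s$ and $u$ proportional to $t$.

\begin{lemma}\label{lem:key}
Let $k,s,u,t$ be positive integers with $k+s\le t$ and $u<t$, and let $a,m,\rho\ge1$. Consider a $2$-coloring of $E(K_n)$ with $e(R)=pn^2/2>0$ that satisfies the following conditions.
\begin{itemize}
\item[(a)] $b_\ell(U)\ge|U|^\ell/a$ whenever $|U|\ge m$ and $1\le\ell\le t$.
\item[(b)] If $X\in\B_k$ and $T\in\B_t\cap N(X)^t$, then at most $\rho$ vertices of $N(T)\setminus X$ are joined to $X$ entirely in blue.
\end{itemize}
Then
\begin{equation}\label{eq:key}
1\le\left(\frac{m}{np^u}\right)^{k+s}+a\left(\frac{m}{np^{k+s}}\right)^{u}+a^2\left(\frac{\rho}{np^t}\right)^{su/t}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $X\in\B_k$, and let $\mathcal Y$ be the set of $s$-tuples $Y$ with $XY\in\B_{k+s}$ and $|N(XY)|\ge m$. We count the pairs $(Y,T)$ with $Y\in\mathcal Y$ and $T\in\B_t\cap N(XY)^t$. There are at most $|N(X)|^t$ choices for $T$ and, by (b), each of them leaves at most $\rho^s$ choices for $Y$. Together with (a), this gives
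\[\sum_{Y\in\mathcal Y}|N(XY)|^t\le a\sum_{Y\in\mathcal Y}b_t(N(XY))\le a\rho^s|N(X)|^t.\]
Since $|\mathcal Y|\le n^s$, H\"older's inequality yields
\[\sum_{Y\in\mathcal Y}|N(XY)|^u\le n^{s(1-u/t)}(a\rho^s)^{u/t}|N(X)|^u.\]
Summing over $X$, and adding the tuples whose common red neighborhood has size less than $m$, we get
\begin{equation}\label{eq:holder}
\sum_{Z\in\B_{k+s}}|N(Z)|^u\le n^{k+s}m^u+n^{s(1-u/t)}(a\rho^s)^{u/t}\sum_{X\in\B_k}|N(X)|^u.
\end{equation}

Next, put $\Sigma_\ell=\sum_{Q\in V^u}|N(Q)|^\ell$, where the tuples $Q$ may have repeated entries. Counting the pairs $(Z,Q)\in\B_\ell\times V^u$ that are joined entirely in red, we see that
\[\sum_{Z\in\B_\ell}|N(Z)|^u=\sum_{Q\in V^u}b_\ell(N(Q)).\]
For $\ell=k$, this sum is at most $\Sigma_k$. For $\ell=k+s$, it is at least $(\Sigma_{k+s}-n^um^{k+s})/a$, because (a) implies that $b_\ell(U)\ge(|U|^\ell-m^\ell)/a$ for every set $U$. Hence (\ref{eq:holder}) and $a^{1+u/t}\le a^2$ give
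\begin{equation}\label{eq:moments}
\Sigma_{k+s}\le n^um^{k+s}+a\,n^{k+s}m^u+a^2\rho^{su/t}n^{s(1-u/t)}\,\Sigma_k.
\end{equation}

Finally, $\Sigma_1=\sum_{v\in V}\deg_R(v)^u\ge n(pn)^u$ by convexity, so the average of $|N(Q)|$ over $Q\in V^u$ is at least $np^u$. By convexity again and by Chebyshev's sum inequality,
\[\Sigma_{k+s}\ge n^u(np^u)^{k+s}\qquad\mbox{and}\qquad\Sigma_{k+s}\ge n^{-u}\,\Sigma_s\Sigma_k\ge(np^u)^s\,\Sigma_k.\]
Divide (\ref{eq:moments}) by $\Sigma_{k+s}$. Using the first of these estimates in the first two terms, and the second one in the last term, we obtain (\ref{eq:key}).
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
For every $\eta>0$ there is a constant $D=D(\eta)$ such that, for all integers $t\ge3$ and $n\ge D^t$, every coloring $E(K_n)=E(R)\cup E(B)$ with
\[\min\{e(R),e(B)\}>\frac{1+\eta}{2}\,(t-2)^{1/t}\,n^{2-1/t}\]
contains a $K_{2t}$ of type $A$ or type $B$.
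\end{theorem}

\begin{proof}
Choose $\gamma\in(0,\frac18]$ so small that
\begin{equation}\label{eq:gamma}
(\ee/\gamma)^{4\gamma}\,4^{\gamma}\,\ee^{4\gamma}\le1+\eta.
\end{equation}
Consider a $t$-free coloring with $e(R)\le e(B)$. We have to bound $e(R)$, and we distinguish two cases.\\

\noindent
\emph{Case 1: $t\ge1/\gamma$.} Let $\theta=\gamma^2$, $L=L(\theta)$, $m=L^t$ and $a=\ee^{\theta t^2}$. We require that $D\ge(\ee^2L)^{1/\gamma}$. Then condition (a) of Lemma \ref{lem:key} holds by Lemma \ref{lem:sparse}. Write $e(R)=pn^2/2$. It suffices to prove that $pn^{1/t}\le1+\eta$, so we may assume that $p\ge n^{-1/t}$. Set
\[s=\lceil\gamma t\rceil,\qquad k=t-2s,\qquad u=k+s=t-s.\]
Note that $\gamma t\le s\le2\gamma t\le t/4$, and so $u>k\ge t/2$.

Let $X$ and $T$ be as in condition (b), and consider the vertices of $N(T)\setminus X$ that are joined to $X$ entirely in blue. By Remark \ref{rem:free}, they contain no red $K_t$. They contain no blue $K_{2s}$ either, since together with $X$ it would form a blue $K_t$ in $N(T)$. By the Erd\H{o}s--Szekeres bound \cite{ErSz}, their number is at most
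\[\binom{t+2s}{2s}\le\left(\frac{\ee(t+2s)}{2s}\right)^{2s}\le(\ee/\gamma)^{4\gamma t}.\]
Thus (b) holds with $\rho=(\ee/\gamma)^{4\gamma t}$.

We have $np^u=np^{k+s}\ge n^{s/t}\ge D^{\gamma t}\ge\ee^{2t}m$. Therefore, the first two terms on the right-hand side of (\ref{eq:key}) add up to at most $(1+a)\ee^{-t^2}\le\frac12$. It follows that $(np^t/\rho)^{su/t}\le2a^2$. Since $su\ge\gamma t^2/2$ and $t\ge1/\gamma$, we conclude that
\[pn^{1/t}\le\rho^{1/t}(2a^2)^{1/(su)}\le(\ee/\gamma)^{4\gamma}\,4^{1/(\gamma t^2)}\,\ee^{4\theta/\gamma}\le(\ee/\gamma)^{4\gamma}\,4^{\gamma}\,\ee^{4\gamma},\]
which is at most $1+\eta$ by (\ref{eq:gamma}).\\

\noindent
\emph{Case 2: $3\le t<1/\gamma$.} There are finitely many such $t$. It is thus enough to fix $t$, prove the bound for all large $n$, and then increase $D$. Choose $\theta\in(0,\frac12]$ such that $a=\ee^{\theta t^2}$ satisfies $a^2<1+\eta$, and put $m=L(\theta)^t$. Let $H$ be given by Lemma \ref{lem:high}, and write $n'=n-|H|$ and $e(R-H)=p(n')^2/2$.

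We apply Lemma \ref{lem:key} to the coloring induced on $V\setminus H$, with $k=t-2$ and $s=u=1$. Condition (a) holds by Lemma \ref{lem:sparse}. The vertices counted in (b) span no blue edge, since such an edge would extend $X$ to a blue $K_t$ in $N(T)$. Hence they form a red clique, even after adding one vertex of $T$. As $R-H$ has no $K_t$, condition (b) holds with $\rho=t-2$.

If $p\ge(n')^{-1/t}$, then $n'p\ge n'p^{t-1}\ge(n')^{1/t}$. So the first two terms on the right-hand side of (\ref{eq:key}) tend to $0$ as $n\to\infty$, and
\[p\,(n')^{1/t}\le(1+o(1))\,a^2(t-2)^{1/t}.\]
This inequality is trivially true also when $p<(n')^{-1/t}$. Consequently,
\[e(R)\le e(R-H)+c(t)n\le\left(\frac{a^2}{2}+o(1)\right)(t-2)^{1/t}n^{2-1/t}.\]
Since $a^2<1+\eta$, the proof is complete.
\end{proof}

\begin{corollary}\label{cor:ramsey}
There is an absolute constant $C$ such that $\un(n,t)\le Cn^{2-1/t}$ for all $n$ and all $t\ge3$. Moreover, let $t\ge 3$ and $0<\epsilon\le\frac12$. A $2$-coloring of $E(K_n)$ with at least $\epsilon\binom n2$ edges of each color contains a $K_{2t}$ of type $A$ or type $B$ in each of the following cases:
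\begin{itemize}
\item[(i)] $n\ge(C/\epsilon)^t$;
\item[(ii)] $n\ge(t-2)\left(\frac{1+\eta}{\epsilon}\right)^t$ and $\epsilon\le\epsilon_0$, where $\eta>0$ is arbitrary and $\epsilon_0>0$ depends only on $\eta$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $C_0=\max\{2,D(1)\}$ and $C=5C_0$. If $n\ge C_0^t$, then $\un(n,t)\le2n^{2-1/t}$ by Theorem \ref{thm:main}. Otherwise, $\un(n,t)\le n^2\le C_0n^{2-1/t}$. This proves the first assertion. In case (i), we have $\epsilon\binom n2\ge\epsilon n^2/4\ge\frac54C_0n^{2-1/t}>\un(n,t)$.

For (ii), choose $\epsilon_0\le1/D(\eta/2)$ such that $(1+\eta)(1-\epsilon_0)>1+\eta/2$. Then $n\ge D(\eta/2)^t$ and $1/n\le\epsilon_0$. Hence
\[\epsilon\binom n2\ge\frac{(1+\eta)(1-\epsilon_0)}{2}(t-2)^{1/t}n^{2-1/t}>\un(n,t).\qedhere\]
\end{proof}

\section{Lower bounds}\label{sec:low}

Every $K_{2t}$ of type $A$ or type $B$ contains a red $K_t$ or a red $K_{t,t}$. Thus a graph with neither of these subgraphs is the red graph of a $t$-free coloring, and by (\ref{eq:fur}) red is the smaller color class when $n$ is large. Gir\~ao and Narayanan \cite{GiNa} used bipartite graphs in this way, which gives about $\frac12\ex(n,K_{t,t})$ edges. Using more parts, one loses less.

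\begin{remark}
A random partition into $t-1$ classes shows that an extremal $K_{t,t}$-free graph has a $(t-1)$-partite subgraph with at least a fraction $\frac{t-2}{t-1}$ of its edges. Hence, for $t\ge3$ and $n$ large,
\[\un(n,t)\ge\frac{t-2}{t-1}\,\ex(n,K_{t,t}).\]
So a version of Theorem \ref{thm:main} with a coefficient smaller than $\frac{t-2}{2(t-1)}$ would improve (\ref{eq:fur}). The ratio between our coefficient and this one is $\frac{t-1}{t-2}(t-2)^{1/t}=1+\mathcal{O}(\frac{\log t}{t})$.
\end{remark}

For $t=3$, Theorem \ref{thm:main} gives $\un(n,3)\le(\frac12+o(1))n^{5/3}$. The best bipartite red graphs have $(\frac12\cdot4^{-1/3}+o(1))n^{5/3}$ edges \cite{Bro,Fur}. We now show that non-bipartite graphs do better. Allen, Keevash, Sudakov and Verstra\"ete \cite{AKSV} found the analogous phenomenon for triangle-free graphs without $K_{2,2k+1}$. The graph $\Gamma$ below is a relative of Brown's graph \cite{Bro}. Its useful feature is that each edge lies in only one triangle; see \cite{TiVe} for other algebraic constructions of this kind.

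\begin{theorem}\label{thm:three}
We have
\[\liminf_{n\to\infty}\frac{\un(n,3)}{n^{5/3}}\ge\frac12\cdot3^{-1/3}\qquad\mbox{and}\qquad\limsup_{n\to\infty}\frac{\un(n,3)}{n^{5/3}}\ge\frac12\cdot2^{-1/3}.\]
\end{theorem}

\begin{proof}
Let $q\equiv2\pmod3$ be a prime power, so that $\lambda^2+\lambda+1$ has no root in $\F_q$. On the space of $2\times2$ matrices over $\F_q$, consider the nondegenerate symmetric bilinear form
\[\langle x,y\rangle=\det(x+y)-\det x-\det y.\]
It is invariant under conjugation and under left multiplication by ${\rm SL}_2(q)$. Also, $\langle I,x\rangle={\rm tr}\,x$ and $\langle x,x\rangle=2\det x$.

Let $\Gamma$ be the graph on ${\rm SL}_2(q)$ in which $x$ and $y$ are adjacent if $\langle x,y\rangle=-1$. It has $\nu=q^3-q$ vertices. Two vertices are linearly independent unless $y=\pm x$, and in that case $\langle x,y\rangle=\pm2\ne-1$. So there are no loops, and adjacent vertices are linearly independent. Left multiplications are linear maps that act transitively on $\Gamma$. The neighbors of $I$ are the matrices with characteristic polynomial $\lambda^2+\lambda+1$. Such a matrix has an arbitrary top left entry $\xi$, and the product of its off-diagonal entries is $-(\xi^2+\xi+1)\neq0$. Thus $\Gamma$ is $q(q-1)$-regular.\\

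\noindent
\textit{Claim 1. If $g$ is a neighbor of $I$ and $\det h=\langle I,h\rangle=\langle g,h\rangle=0$, then $h=0$.}\\
Otherwise $h$ is nilpotent and nonzero, and after conjugating we may assume that $h=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Then $\langle g,h\rangle=0$ says that $g$ is upper triangular. So $g$ has an eigenvalue in $\F_q$, a contradiction. $\diamond$\\

\noindent
\textit{Claim 2. $\Gamma$ contains no $K_{3,3}$.}\\
Suppose that an affine line $\{g+\lambda h:\lambda\in\F_q\}$, with $h\ne0$, contains three neighbors of $I$, one of them being $g$. Then the polynomials $\lambda\langle g,h\rangle+\lambda^2\det h$ and $\lambda\langle I,h\rangle$ have three roots, so they vanish identically. This contradicts Claim 1. By transitivity, no vertex has three collinear neighbors.

Now let $x_1,x_2,x_3$ be distinct neighbors of a vertex $y_0$. They are not collinear and they lie in the affine hyperplane $\langle\cdot,y_0\rangle=-1$, which misses the origin. Hence they are linearly independent. The solutions $y$ of the three equations $\langle x_i,y\rangle=-1$ then form an affine line, which contains at most two neighbors of $x_1$. $\diamond$\\

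\noindent
\textit{Claim 3. Every triangle $xyz$ of $\Gamma$ satisfies $x+y+z=0$.}\\
We may assume that $x=I$. The matrix $w=-I-y$ satisfies $\det w=1$ and $\langle I,w\rangle=\langle y,w\rangle=-1$. Thus $h=z-w$ is orthogonal to $I$ and $y$, and hence also to $w$. It follows that $1=\det z=1+\det h$, and Claim 1 gives $h=0$. $\diamond$\\

Let $J\subseteq\F_q$ be a set of size $\alpha q$ such that $j_1+j_2+j_3\ne0$ for all $j_1,j_2,j_3\in J$. Choose a linear functional $f$ on the space of matrices uniformly at random, and let $U=\{x\in V(\Gamma):f(x)\in J\}$. By Claims 2 and 3, $\Gamma[U]$ contains neither $K_3$ nor $K_{3,3}$.

The events $x\in U$ and $y\in U$ have probability $\alpha$, and they are independent unless $y=\pm x$. So $e(\Gamma[U])$ has mean $\alpha^2e(\Gamma)$, while $|U|$ has mean $\alpha\nu$ and variance at most $2\nu$. By Chebyshev's inequality, $|U|>\alpha\nu+\nu^{3/4}$ with probability at most $2\nu^{-1/2}$. Therefore, for some $f$,
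\[|U|\le\alpha\nu+\nu^{3/4}\qquad\mbox{and}\qquad e(\Gamma[U])\ge(\alpha^2-2\nu^{-1/2})\,e(\Gamma).\]
Here $e(\Gamma)=(\frac12+o(1))q^5$. Suppose that $\alpha$ is bounded away from $0$, that $n\ge\alpha\nu+\nu^{3/4}$ and that $n=(1+o(1))\alpha q^3$. Adding isolated vertices to $\Gamma[U]$, we get
\[\un(n,3)\ge\left(\tfrac12\alpha^{1/3}-o(1)\right)n^{5/3}.\]

If $q$ is prime, take $J=\{1,\dots,\frac{q-2}{3}\}$, so that $\alpha=\frac13-o(1)$. The prime number theorem for arithmetic progressions provides a suitable $q$ for every large $n$, which proves the first bound. If $q$ is an odd power of $2$, take for $J$ the complement of an additive subgroup of index $2$. Then $\alpha=\frac12$, which proves the second bound.
\end{proof}

\section{Omnitonal and balanceable graphs}\label{sec:omni}

We recall the characterizations given by Caro, Hansberg and Montejano.

\begin{theorem}[\cite{CHM}]\label{thm:char}
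Let $G$ be a graph.
\begin{itemize}
\item[(i)] $G$ is omnitonal if and only if, for every $0\le r\le e(G)$, there are a partition $V(G)=X\cup Y$ and a set $W\subseteq V(G)$ with $e(X,Y)=e(G[W])=r$. In particular, omnitonal graphs are bipartite.
\item[(ii)] $G$ is $r$-tonal if and only if there are a partition $V(G)=X\cup Y$ and a set $W\subseteq V(G)$ with $e(X,Y),e(G[W])\in\{r,e(G)-r\}$.
\end{itemize}
\end{theorem}

Throughout this section, $G$ has at least one edge, $t=\max\{3,n(G)\}$, and $c=c(t)$ is the constant of Lemma \ref{lem:high}.

A coloring that is not $t$-free is handled as in \cite{CHM}. In a $K_{2t}$ of type $A$, we place $W$ in the $K_t$ formed by one color and $V(G)\setminus W$ on the other $t$ vertices. This gives a copy of $G$ with exactly $e(G[W])$ edges of that color. In a $K_{2t}$ of type $B$, we place $X$ and $Y$ on the two sides of the $K_{t,t}$. This gives a copy with exactly $e(X,Y)$ edges in the color of the $K_{t,t}$. So such a coloring contains all the required copies of an omnitonal or $r$-tonal graph.

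The new point is that, in a $t$-free coloring, the required copies can be found without forcing either of the two patterns.

\begin{lemma}\label{lem:embed}
Let $n$ be large, consider a $t$-free coloring of $E(K_n)$ with $e(R)\le e(B)$, and let $H$ be given by Lemma \ref{lem:high}. If $W\subseteq V(G)$ and $R-H$ contains a copy of $G[W]$, then there is a copy of $G$ with exactly $e(G[W])$ red edges.
\end{lemma}

\begin{proof}
Let $S$ be the vertex set of the copy of $G[W]$. By Lemma \ref{lem:high}, $S$ is joined entirely in blue to a blue $K_t$ disjoint from $S$. Map $V(G)\setminus W$ injectively into this clique. The edges of $G[W]$ are then red, and all other edges of $G$ are blue.
\end{proof}

\subsection{Omnitonal graphs}

\begin{theorem}\label{thm:ot}
If $G$ is omnitonal then, for all large $n$,
\[\ex(n,G)\le\ot(n,G)\le\ex(n,G)+cn.\]
In particular, $\ot(n,G)=(1+o(1))\,\ex(n,G)$ if $G$ contains a cycle.
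\end{theorem}

\begin{proof}
Since $G$ is bipartite, $\ex(n,G)=o(n^2)$. Color an extremal $G$-free graph red and all other edges blue. The smaller color class has $\ex(n,G)$ edges and there is no red copy of $G$, which gives the lower bound.

Now consider a coloring with $e(B)\ge e(R)>\ex(n,G)+cn$. By the discussion above, we may assume that it is $t$-free. Let $H$ be given by Lemma \ref{lem:high}. Then $e(R-H)>\ex(n,G)$, so $R-H$ contains a copy of $G$, and hence a copy of $G[W]$ for every $W\subseteq V(G)$. By Theorem \ref{thm:char}(i), $e(G[W])$ takes every value between $0$ and $e(G)$. Lemma \ref{lem:embed} thus gives an $(r,e(G)-r)$-colored copy of $G$ for every $r$.

The last assertion holds because $\ex(n,G)/n\to\infty$ when $G$ contains a cycle.
\end{proof}

\begin{remark}
The linear term cannot be omitted in general. For $k\ge4$, it is shown in \cite{CHM} that $\ot(n,K_{1,k})=(k-2)n-\mathcal{O}(1)$, whereas $\ex(n,K_{1,k})\le(k-1)n/2$.
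\end{remark}

It follows that, up to a linear term, every bipartite Tur\'an number is an omnitonal number.

\begin{corollary}
Let $F$ be a bipartite graph with at least one edge, and let $G$ be obtained by attaching $e(F)$ pendant edges to a vertex $v$ of $F$. Then $G$ is omnitonal and $\ot(n,G)=\ex(n,F)+\mathcal{O}(n)$.
\end{corollary}

\begin{proof}
There are cuts of $G$, and also induced subgraphs of $G$, that contain none of the edges of $F$ and any prescribed number of the new edges. The same is true with all the edges of $F$ in place of none. So $G$ is omnitonal by Theorem \ref{thm:char}(i).

Clearly $\ex(n,F)\le\ex(n,G)$. In a graph with more than $\ex(n,F)+n(G)n$ edges, repeatedly delete vertices of degree less than $n(G)$. What remains contains a copy of $F$, and this copy extends to a copy of $G$. Hence $\ex(n,G)=\ex(n,F)+\mathcal{O}(n)$, and Theorem \ref{thm:ot} applies.
\end{proof}

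For instance, $F=C_4$ gives $\ot(n,G)=(\frac12+o(1))n^{3/2}$ and $F=K_{3,3}$ gives $\ot(n,G)=(\frac12+o(1))n^{5/3}$, by the known values of these Tur\'an numbers.

\subsection{Balanceable graphs}

\begin{theorem}
Let $G$ be $r$-tonal, and let $W\subseteq V(G)$ be such that $G[W]$ is bipartite and $e(G[W])\in\{r,e(G)-r\}$. Then $\bal_r(n,G)\le\ex(n,G[W])+cn$ for all large $n$. In particular, every bipartite balanceable graph satisfies $\bal(n,G)\le\ex(n,G)+\mathcal{O}(n)$.
\end{theorem}

\begin{proof}
Consider a coloring with $e(B)\ge e(R)>\ex(n,G[W])+cn$. Again we may assume that it is $t$-free. Then $R-H$ contains a copy of $G[W]$, and Lemma \ref{lem:embed} gives the desired copy of $G$. If $G$ is bipartite and balanceable, a suitable set $W$ exists by Theorem \ref{thm:char}(ii), and $\ex(n,G[W])\le\ex(n,G)$.
\end{proof}

\section{Open problems and further research}\label{sec:OP}

For $t\ge4$, the order of magnitude of $\un(n,t)$ remains unknown. The graph $R-H$ of Lemma \ref{lem:high} has no induced $K_{t,t}$ and no $K_{m,m}$ for a suitable constant $m$. A conjecture of Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST} on such graphs would therefore answer the next question affirmatively.

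\begin{problem}
Is $\un(n,t)=\mathcal{O}(\ex(n,K_{t,t}))$ for every fixed $t\ge4$?
\end{problem}

For $t=3$, the graph $R-H$ is triangle-free, so every $K_{3,3}$ in it would be induced. Hence $\un(n,3)=\ex(n,\{K_3,K_{3,3}\})+\mathcal{O}(n)$. Theorems \ref{thm:main} and \ref{thm:three} place the upper limit of $\un(n,3)/n^{5/3}$ between $0.396$ and $0.5$.

\begin{problem}
Determine whether $\un(n,3)/n^{5/3}$ converges and, if so, find its limit.
\end{problem}

Finally, the linear term in Theorem \ref{thm:ot} comes only from a bounded number of vertices of large degree. We know of no graph with a cycle for which it is needed.

\begin{problem}
Is $\ot(n,G)=\ex(n,G)$ for all large $n$ whenever $G$ is an omnitonal graph that contains a cycle?
\end{problem}

\end{document}
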